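# Ricci solitons with harmonic Weyl tensor, along one geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a complete steady gradient Ricci soliton with harmonic Weyl tensor is Ricci flat or the Bryant soliton. The proof is a concavity argument for Jacobi fields along one geodesic, and it needs no local classification. The same Jacobi fields give a short proof of the local and complete classifications of Li and Kim, for every value of the soliton constant. No warped product hypothesis is made.

## 1. Results

Throughout, $(M^n,g,f)$ is a connected gradient Ricci soliton of dimension $n\ge4$:
$$\operatorname{Ric}+\operatorname{Hess}f=\rho g .$$
We assume that its Weyl tensor is harmonic. Equivalently, $A=\operatorname{Ric}-\frac{R}{2(n-1)}g$ is a Codazzi tensor, where $R$ is the scalar curvature. A point is *regular* if $\nabla f\neq0$ there. With $E=\operatorname{Ric}-\frac R2g$, the tensor of Cao and Chen [CC1, CC2] is
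$$D_{ijk}=\frac{A_{ij}f_k-A_{ik}f_j}{n-2}+\frac{(\delta_{ij}E_{kl}-\delta_{ik}E_{jl})f_l}{(n-1)(n-2)} .$$

**Theorem A.** *If $M$ is complete and $\rho=0$, then $M$ is Ricci flat or isometric, up to scaling, to the Bryant soliton.*

**Theorem B.** *If $M$ is complete, then either $D\equiv0$, or $\rho\ne0$ and $M$ is a quotient of $\mathbb R^r\times N^{n-r}$. In the second case $2\le r\le n-2$, $\operatorname{Ric}_N=\rho g_N$, and $f=\frac\rho2|x|^2+\mathrm{const}$ with $x\in\mathbb R^r$.*

**Theorem C.** *Whether or not $M$ is complete, one of the following holds.*

*(i) $f$ is constant and $g$ is Einstein.*

*(ii) $\rho\neq0$, and $M$ is locally a product $P^r\times N^{n-r}$ with $2\le r\le n-2$, $\operatorname{Ric}_P=0$, $\operatorname{Ric}_N=\rho g_N$, and $f$ a function on $P$. Near a regular point, $g_P=ds^2+s^2g_1$ is a cone metric and $f=\frac\rho2s^2+\mathrm{const}$.*

*(iii) $\rho=0$, $n\ne5$, and near every point*
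$$g=ds^2+s^{\frac{2(n-3)}{n-1}}dt^2+s^{\frac4{n-1}}g_2,\qquad f=\tfrac{2(n-3)}{n-1}\log s+\mathrm{const},$$
*with $g_2$ Ricci flat.*

*(iv) $f$ is nonconstant, $D\equiv0$, and near every regular point $f=f(s)$ and $g=ds^2+h(s)^2g_\Sigma$ with $g_\Sigma$ Einstein.*

### Previous work

The complete shrinking case is due to Fernández-López and García-Río [FG] and Munteanu and Sesum [MS]. Kim [K1] treated $n=4$.

For $n\geq5$, Theorems A, B and C correspond to Theorems 1.3, 1.2 and 1.5 of Li [L]. Li assumes in addition that $g$ is locally a multiply warped product along the Ricci eigenspaces. She derives Theorem A from the local classification together with the classification of $D$-flat steady solitons by Cao and Yu [CY].

Kim [K2] proved the classification without Li's hypothesis. His main step shows that the level sets of $f$ have at most two principal curvatures, by computing connection coefficients in a refined Ricci eigenframe. To reach Theorem A, he glues the local models and reduces to the classification of locally conformally flat steady solitons.

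Borges, Horácio and dos Santos [BHS] gave a short proof of the bound on principal curvatures under a hypothesis equivalent to Li's. For the unconditional bound they rely on Kim.

Theorem C differs from Li's statement in two places, and both changes are necessary.

- In (ii), Li takes $P$ to be flat. This fails locally: $P$ can be the Ricci-flat cone over $\mathbb S^2\times\mathbb S^2$. Our statement agrees with Kim's.
- The local form in (iv) is asserted only at regular points. It fails at the tip of the Bryant soliton.

### What is new

The theorems are known. The contribution is a simpler proof, in three respects.

1. Theorem A is proved directly, in Sections 2 and 3. The proof uses no count of eigenvalues, no local models, no $D$-tensor, and no classification of $D$-flat or conformally flat solitons.
2. The unconditional bound on principal curvatures follows from one conserved quantity, supplied by the second Bianchi identity (Section 4). We compute no connection coefficients. We also do not need to know beforehand that the Ricci eigenvalues are constant on level sets.
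3. The case of two principal curvatures reduces to Vieta's formulas and one differentiation (Section 5).

Several ingredients come from earlier work and are rederived here. Identity (1) is from [FG], and the level set description is from [CC2, K1]. Equation (5), and the use of a ratio of two of its solutions, appear in [K2]. The quadratic (11) is the device of [BHS], and the relations (13) and (14) appear in [L]. Step 1 of Section 3 is in the spirit of the concavity of the potential for cohomogeneity one steady solitons [BDW].

### Quoted facts

Besides textbook Riemannian geometry, we use only the following. The last two are needed only for Theorem A.

- **(F1)** On a connected gradient Ricci soliton, $R+|\nabla f|^2-2\rho f$ is constant [H].
- **(F2)** The metric and potential of a gradient Ricci soliton are real analytic in harmonic coordinates [I].
- **(F3)** A complete steady gradient Ricci soliton has $R\ge0$ [Ch, Z].
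- **(F4)** Up to scaling, the Bryant soliton is the only complete, nonflat, rotationally symmetric steady gradient soliton on $\mathbb R^n$ ([B]; see [C+, Ch. 1, §4]).

## 2. The equations along a normal geodesic

Put $m=n-1$ and $\operatorname{Rm}(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The soliton equation and the Codazzi equation for $A$ give
$$\operatorname{Rm}(X,Y)\nabla f=(\nabla_Y\operatorname{Ric})X-(\nabla_X\operatorname{Ric})Y=\tfrac1{2m}\big(Y(R)X-X(R)Y\big).\tag{1}$$
Pairing with $\nabla f$ shows that $dR\wedge df=0$.

Fix a regular point $x$. Near $x$, the scalar curvature is a function of $f$, and by (F1) so is $|\nabla f|$. Hence there is a function $s$ of $f$ with $s(x)=0$ and $ds=df/|\nabla f|$. Its gradient $\nu$ has unit length, so the integral curves of $\nu$ are geodesics.

Let $\Sigma$ be a small connected neighborhood of $x$ in its level set, with induced metric $g_\Sigma$. For a small interval $I$ about $0$, the map
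$$\Phi(s,y)=\exp_y(s\nu)$$
identifies $I\times\Sigma$ with a neighborhood $U$ of $x$. A prime denotes $d/ds$. The functions
$$u=f'=|\nabla f|,\qquad \kappa=\frac{R'}{2mu}$$
depend only on $s$, and (1) becomes
$$\operatorname{Rm}(X,Y)\nu=\kappa\big(\langle Y,\nu\rangle X-\langle X,\nu\rangle Y\big).\tag{2}$$

Let $S=\nabla\nu|_{\nu^\perp}$ be the shape operator of the level sets, and put
$$H=\operatorname{tr}S,\qquad w=H-u .$$
The Hessian of $f$ has eigenvalue $u'$ on $\nu$ and equals $uS$ on $\nu^\perp$. By (2), $\operatorname{Ric}\nu=m\kappa\nu$. So the soliton equation and its trace give
$$u'=\rho-m\kappa,\qquad u'+uH=n\rho-R.\tag{3}$$
By the Gauss equation, the Ricci endomorphism of a level set is
$$(\rho-uS)-\kappa+HS-S^2=\rho-\kappa+wS-S^2.\tag{4}$$

Let $\gamma(s)=\Phi(s,x)$. Choose parallel orthonormal fields $e_1,\dots,e_m\perp\nu$ along $\gamma$ that diagonalize $S$ at $x$, with eigenvalues $t_1,\dots,t_m$. The Jacobi field $J=d\Phi(e_i(0))$ satisfies $J'=SJ$ and, by (2), $J''+\kappa J=0$. Thus $J=h_ie_i$, where
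$$h_i''+\kappa h_i=0,\qquad h_i(0)=1,\quad h_i'(0)=t_i.\tag{5}$$
Note that all the $h_i$ solve the same equation. It follows that $Se_i=\xi_ie_i$ with $\xi_i=h_i'/h_i$, and
$$\xi_i'=-\xi_i^2-\kappa,\qquad w'=-|S|^2-\rho,\tag{6}$$
$$u\,h_i'=\operatorname{Hess}f(e_i,e_i)\,h_i.\tag{7}$$
The second equation in (6) comes from summing the first over $i$ and using (3).

The same discussion applies to the normal geodesic through any point of $\Sigma$. By (3), $H$ depends only on $s$. By (6), so does $|S|^2$.

**Lemma 1.** *If $S$ is a multiple of the identity at $x$, then $g=ds^2+h(s)^2g_\Sigma$ on $U$, where $h=h_1=\dots=h_m$ and $g_\Sigma$ is Einstein.*

*Proof.* The equality $m|S|^2=H^2$ holds at $x$, hence on all of $\Sigma$. So $S=t_1\operatorname{Id}$ on $\Sigma$, and the Jacobi fields above give the form of $g$. By (4), $g_\Sigma$ is Einstein. ∎

## 3. Proof of Theorem A

Suppose that $M$ is complete, steady and not Ricci flat. The nonempty open set $\{\operatorname{Hess}f\ne0\}$ contains a regular point. Take this point as $x$.

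Extend $\gamma$ and the $e_i$ to all of $\mathbb R$. Put $u=(f\circ\gamma)'$ and $\kappa=-u'/m$ on $\mathbb R$, and extend the $h_i$ as solutions of (5). By (F2) these functions are analytic, so identities among them persist on $\mathbb R$. In particular (7) holds on $\mathbb R$. Since $h_i$ and $h_i'$ never vanish together,
$$\text{every zero of any }h_i\text{ is a zero of }u.\tag{8}$$
So $H=\sum\xi_i$, $|S|^2=\sum\xi_i^2$ and $w=H-u$ are finite wherever $u\ne0$.

By (F1) and (F3), there is a constant $c>0$ with $R+u^2=c^2$ and $|u|\le c$ along $\gamma$. Wherever $u\neq0$, equations (3) and (6) read
$$u'+uw=-c^2,\qquad w'=-|S|^2.\tag{9}$$

**Step 1: $u'\le0$ on $\mathbb R$, that is, $\kappa\ge0$.**

Otherwise there is $s_1$ with $u'(s_1)>0$ and $u(s_1)\ne0$. Reversing $\gamma$ changes the signs of $u$, $H$ and $w$, and preserves $u'$ and (9). So we may assume $u(s_1)>0$.

Differentiating (9) gives $u''+wu'=u|S|^2$. Thus $u'\exp\int_{s_1}^sw$ is nondecreasing as long as $u>0$. It follows that $u'>0$ and $u>0$ on all of $[s_1,\infty)$.

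On this half-line, $uw<-c^2\le-cu$. So $z=w+c$ is negative, and $H=w+u\le z<0$. Therefore
$$z'=-|S|^2\le-\frac{H^2}{m}\le-\frac{z^2}{m}.$$
This says $(1/z)'\ge1/m$, which is impossible for a function that stays negative on $[s_1,\infty)$.

**Step 2: all the $h_i$ are equal.**

Suppose that some $h_i$ has no zero. By Step 1 it is positive and concave on $\mathbb R$, hence constant. Then $\kappa\equiv0$ and $u$ is a nonzero constant. By (8) no $h_j$ has a zero, so every $h_j$ is constant. This gives $\operatorname{Hess}f=0$ at $x$, contrary to the choice of $x$.

So every $h_i$ has a zero, and by (8) it is a zero of $u$. But $u$ is monotone, analytic and not identically zero, so it has only one zero $s_0$. The $h_i$ are therefore solutions of one second order linear equation that vanish at the same point. Hence they are proportional. Since $h_i(0)=1$, they all equal one function $h$, which vanishes only at $s_0$.

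**Step 3: rotational symmetry.**

The map $\Phi$ is defined and analytic on $\mathbb R\times\Sigma$. By Lemma 1 and analyticity,
$$\Phi^*g=ds^2+h(s)^2g_\Sigma,\qquad f(\Phi(s,y))=f(\gamma(s))$$
on all of $\mathbb R\times\Sigma$. Translate $s$ so that $s_0=0$.

Since $h(0)=0$, the map $\Phi(0,\cdot)$ is constant, with value $o$, say. So $\Phi(s,y)=\exp_o(s\,\theta(y))$ for a smooth map $\theta$ from $\Sigma$ to the unit sphere $\mathbb S^m\subset T_oM$. For $v\in T\Sigma$, divide $|d\Phi(v)|=|h(s)|\,|v|$ by $|s|$ and let $s\to0$. This gives $|d\theta(v)|=|h'(0)|\,|v|$, and $h'(0)\neq0$. Thus $\theta$ is a local homothety and has open image.

In polar coordinates on $T_oM$ we therefore have
$$\exp_o^*g=ds^2+\Big(\frac{h(s)}{h'(0)}\Big)^2g_{\mathbb S^m},\qquad f\circ\exp_o=f(\gamma(s))$$
on an open cone. By analyticity these formulas hold on $T_oM\setminus\{0\}$.

As $h(s)\ne0$ for $s>0$, the map $\exp_o$ is a local diffeomorphism. The metric $\exp_o^*g$ is complete by Hopf–Rinow, so $\exp_o$ is a covering. As $u(s)\ne0$ for $s>0$, the radial function $f\circ\exp_o$ has exactly one critical point, the origin. So $o$ has only one preimage, and $\exp_o$ is a diffeomorphism.

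Hence $M$ is a complete, nonflat, rotationally symmetric steady soliton on $\mathbb R^n$. By (F4) it is the Bryant soliton up to scaling. ∎

## 4. At most two principal curvatures

We return to the local setting of Section 2, with $\rho$ arbitrary.

**Lemma 2.** *At every regular point, $S$ has at most two distinct eigenvalues.*

*Proof.* **A conserved quantity.** Write $\operatorname{Rm}(X,Y,Z,V)=\langle\operatorname{Rm}(X,Y)Z,V\rangle$. For $i\ne j$, let $K_{ij}=\operatorname{Rm}(e_i,e_j,e_j,e_i)$ along $\gamma$. Differentiate (2) in the direction $e_i$, using $e_i(\kappa)=0$ and $\nabla_{e_i}\nu=\xi_ie_i$. This gives
$$(\nabla_{e_i}\operatorname{Rm})(e_j,e_i,\nu,e_j)=\xi_i(\kappa-K_{ij}).$$
By the second Bianchi identity,
$$K_{ij}'=(\nabla_{e_i}\operatorname{Rm})(e_j,e_i,\nu,e_j)+(\nabla_{e_j}\operatorname{Rm})(e_i,e_j,\nu,e_i)=(\xi_i+\xi_j)(\kappa-K_{ij}).$$
Together with (5), this shows that
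$$c_{ij}=h_ih_jK_{ij}+h_i'h_j'$$
is constant. The soliton equation gives $\kappa+\sum_{j\ne i}K_{ij}=\rho-u\xi_i$. Substituting for $K_{ij}$ and multiplying by $h_i$, we get
$$(\rho-\kappa)h_i+wh_i'-\frac{(h_i')^2}{h_i}=\sum_{j\ne i}\frac{c_{ij}}{h_j}.\tag{10}$$

**Three eigenvalues force $\kappa$ to be constant.** Write $h_i=a+t_ib$, where $a$ and $b$ solve $h''+\kappa h=0$ with initial data $(1,0)$ and $(0,1)$. Suppose that $t_1,t_2,t_3$ are distinct. The functions
$$y_1=(t_2-t_3)h_1,\qquad y_2=(t_3-t_1)h_2,\qquad y_3=(t_1-t_2)h_3$$
add up to zero. Take the same linear combination of the equations (10) for $i=1,2,3$. The first two terms on the left cancel, and the left side becomes
$$-\sum_{k=1}^3\frac{(y_k')^2}{y_k}=\frac{(y_1'y_2-y_1y_2')^2}{y_1y_2y_3}.$$
The Wronskian $y_1'y_2-y_1y_2'$ is a nonzero constant. Hence $1=h_1h_2h_3\sum_jd_j/h_j$ for some constants $d_j$. For small $s>0$ this reads
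$$\frac1{b^{2}}=F\Big(\frac ab\Big),\qquad F(\tau)=(\tau+t_1)(\tau+t_2)(\tau+t_3)\sum_{j=1}^m\frac{d_j}{\tau+t_j}.$$

Since $a/b$ is nonconstant, the first equality determines the rational function $F$. So $F$ does not depend on which three distinct eigenvalues we chose. Its finite poles lie among the $-t_j$, and none of them comes from the chosen triple. Every $t_j$ belongs to some triple, so $F$ is a polynomial. It has degree at most two, because $F=O(\tau^2)$ at infinity.

Thus $1=b^2F(a/b)$ is a linear combination of $a^2$, $ab$ and $b^2$. A product of two solutions of $h''+\kappa h=0$ satisfies $y'''+4\kappa y'+2\kappa'y=0$. So $y=1$ satisfies this equation, and $\kappa'=0$.

**Constant $\kappa$ allows at most two eigenvalues.** If $\kappa$ is constant, the $h_i$ extend to entire functions of $s\in\mathbb C$. By (3), $u$ is affine, and $R$ is a polynomial because $R'=2m\kappa u$. Again by (3),
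$$\frac{(h_1\cdots h_m)'}{h_1\cdots h_m}=H=\frac{n\rho-R-u'}{u}.$$
The right side has at most one pole in $\mathbb C$. So $h_1\cdots h_m$ vanishes at no more than one point of $\mathbb C$.

If $\kappa=0$, then $h_i=1+t_is$, so the $t_i$ take at most one nonzero value. If $\kappa\ne0$, choose $\mu\in\mathbb C$ with $\mu^2=-\kappa$. Each $h_i$ is a combination of $e^{\mu s}$ and $e^{-\mu s}$, and has infinitely many zeros unless one coefficient vanishes. So $t_i=\pm\mu$. In both cases $t_1,t_2,t_3$ cannot be distinct. ∎

## 5. Exactly two principal curvatures

Suppose that at $x$ the operator $S$ has exactly two eigenvalues $\alpha\ne\beta$, with multiplicities $p$ and $q$. By Lemma 2 and continuity, the same is true on $U$ after shrinking it. Since
$$p\alpha+q\beta=H,\qquad pq(\alpha-\beta)^2=m|S|^2-H^2,$$
both $\alpha$ and $\beta$ depend only on $s$.

**The level sets split.** By (2) and the Codazzi equation of $\Sigma$, the tensor $\langle(\nabla^\Sigma_XS)Y,Z\rangle$ is totally symmetric. It vanishes when $Y$ and $Z$ lie in the same eigenspace, because the eigenvalues are constant on $\Sigma$. Among any three eigenvectors, two lie in the same eigenspace. Hence $\nabla^\Sigma S=0$.

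So, after shrinking $\Sigma$, its metric is a product $g_1+g_2$ along the eigenspaces. The Jacobi fields of Section 2 give
$$g=ds^2+h_\alpha(s)^2g_1+h_\beta(s)^2g_2,\qquad h_\alpha'/h_\alpha=\alpha,\quad h_\beta'/h_\beta=\beta .$$

**A quadratic equation.** Rescaling the factors of a product does not change its Ricci $(0,2)$-tensor. By (4), the quantity $h_\xi^2(\rho-\kappa+w\xi-\xi^2)$ is therefore independent of $s$, for $\xi=\alpha$ and $\xi=\beta$. Differentiating it with (6), we find that $\alpha$ and $\beta$ both satisfy
$$w\xi^2+(\rho-|S|^2)\xi-(\kappa'+\kappa w)=0.\tag{11}$$
The left side thus equals $w(\xi-\alpha)(\xi-\beta)$, even where $w=0$. With $\sigma=\alpha+\beta$, this gives
$$w\sigma=|S|^2-\rho,\qquad w\alpha\beta=-\kappa'-\kappa w.\tag{12}$$

Since $H\sigma-|S|^2=m\alpha\beta$, the first equation in (12) says
$$u\sigma=\rho+m\alpha\beta.\tag{13}$$
Differentiate (13), using (3) and (6):
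$$(\rho-m\kappa)\sigma-u(\alpha^2+\beta^2+2\kappa)=-m\sigma(\alpha\beta+\kappa).$$
By (13), this reduces to $u\sigma^2=u(\alpha^2+\beta^2+2\kappa)$. Therefore
$$\kappa=\alpha\beta.\tag{14}$$
Now (6) gives
$$\alpha'=-\sigma\alpha,\qquad\beta'=-\sigma\beta,\qquad\sigma'=-\sigma^2,\qquad\kappa'=-2\sigma\kappa .$$
In particular, each of $\alpha$ and $\beta$ vanishes either identically or nowhere. The second equation in (12) becomes
$$\kappa\,(w-\sigma)=0.$$

**Case 1: $\kappa\equiv0$.** Say $\beta\equiv0$. Then $\alpha\ne0$ and $\alpha'=-\alpha^2$, so $\alpha=1/s$ after translating $s$. By (13), $u=\rho s$, so $\rho\ne0$. After rescaling $g_1$,
$$g=(ds^2+s^2g_1)+g_2,\qquad f=\tfrac\rho2s^2+\mathrm{const}.$$
The tensor $\operatorname{Ric}=\rho g-\operatorname{Hess}f$ vanishes on the first factor and equals $\rho g_2$ on the second. As $\rho\neq0$, we must have $q\ge2$. This is the model in (ii), with $r=p+1$.

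**Case 2: $\kappa$ vanishes nowhere.** Then $w=\sigma$. Equation (6) gives $\sigma^2=|S|^2+\rho$, while (12) gives $\sigma^2=|S|^2-\rho$. So $\rho=0$ and $\sigma^2=|S|^2>0$. The latter equality says
$$(p-1)\alpha^2+(q-1)\beta^2=2\alpha\beta .$$
If $p,q\ge2$, this would give $(\alpha-\beta)^2\le0$. So we may assume $p=1$ and $q=n-2$. Then $(n-3)\beta=2\alpha$, and $n\ne5$ because $\alpha\ne\beta$.

Translate $s$ so that $\sigma=1/s$. Using (13) for $u$, we get
$$\alpha=\frac{n-3}{(n-1)s},\qquad\beta=\frac2{(n-1)s},\qquad u=\frac{2(n-3)}{(n-1)s}.\tag{15}$$
Here $s>0$, since $u>0$. Finally, (4) equals $-(S-\alpha)(S-\beta)=0$, so $g_2$ is Ricci flat. Integrating (15) and rescaling $g_1=dt^2$ and $g_2$ gives the model in (iii).

*Remark.* Section 4 is needed only to remove Li's hypothesis. Under that hypothesis the level sets are already products, so (11) holds for every principal curvature. Three distinct roots would force $w\equiv0$ and $|S|^2=\rho$, whereas (6) would give $|S|^2=-\rho$. So $S=0$, a contradiction. This is essentially the argument of [L] and [BHS].

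## 6. Proofs of Theorems B and C

At a regular point, $E\nabla f=(m\kappa-\frac R2)\nabla f$. Hence
$$(n-2)D_{ijk}=B_{ij}f_k-B_{ik}f_j,\qquad B=\operatorname{Ric}-\tfrac{R-m\kappa}{m}\,g .$$
The vector $\nu$ is an eigenvector of $B$, and the $\nu\otimes\nu$ part of $B$ cancels in this expression. On $\nu^\perp$, the tensor $B$ is the trace-free part of $-uS$. So *$D$ vanishes at a regular point exactly when $S$ is a multiple of the identity there.*

**Proof of Theorem C.** If $f$ is constant, we have (i). Otherwise the regular points are dense, by (F2).

Suppose that $S$ is a multiple of the identity at one regular point. By Lemma 1, $D$ vanishes near that point, and by (F2) it vanishes on $M$. Then Lemma 1 applies at every regular point, and we have (iv).

In the remaining case, Lemma 2 shows that Section 5 applies at every regular point.

If $\rho\neq0$, every regular point falls under Case 1. By density, $\nabla\operatorname{Ric}=0$ and $\operatorname{Ric}(\nabla f)=0$ on all of $M$. The eigenvalues of $\operatorname{Ric}$ are $0$ and $\rho$, with constant multiplicities $r$ and $n-r$. The local de Rham theorem gives (ii).

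If $\rho=0$, every regular point falls under Case 2. By (15), the gradient of $1/|\nabla f|$ has constant length on the regular set. So $1/|\nabla f|$ cannot blow up along a path of finite length, and $f$ has no critical points. This gives (iii). ∎

**Proof of Theorem B.** In cases (i) and (iv) of Theorem C, we have $D\equiv0$.

Case (iii) cannot occur. On a complete manifold, the identity $s\,(f\circ\gamma)'(s)=\frac{2(n-3)}{n-1}$ from (15) would hold for all real $s$ by analyticity, and it fails at $s=0$.

In case (ii), de Rham's theorem splits the universal cover as $P\times N$. Here $P$ is complete and simply connected, and $f$ is a function on $P$ with $\operatorname{Hess}f=\rho g_P$. It is classical that $P$ is then Euclidean [T]; we include the argument.

The function $f/\rho$ is uniformly convex, so it has a minimum point $o\in P$. Along any unit speed geodesic $\eta$ from $o$, we have $\nabla f=\rho s\,\eta'$ and $f=f(o)+\frac\rho2s^2$. Since $R$ is constant, (1) gives $\operatorname{Rm}(\cdot,\cdot)\eta'=0$. So Jacobi fields along these geodesics are as in Euclidean space, and $\exp_o:\mathbb R^r\to P$ is a local isometry. It is therefore a covering, and hence an isometry. Under it, $f=f(o)+\frac\rho2|x|^2$. ∎
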